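\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\calh}{\mathcal{H}}
\newcommand{\cali}{\mathcal{I}}
\newcommand{\ep}{\epsilon}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{Common learning of the ergodic component}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Several Bayesian agents privately observe noisy signals driven by an irreducible hidden Markov chain. We prove that if each of them learns the law of the process, then that law becomes approximate common knowledge, essentially as fast as it is learned individually. The conclusion can fail without noise, and it can fail for general ergodic hidden processes.
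\end{abstract}

\section{Introduction}

Suppose that several agents receive private signals from an ergodic process whose law they do not know. Long-run frequencies reveal the law to each of them. To coordinate their actions they need more: each must be confident that the others have learned it, that the others are confident of this, and so on. When confidence builds up at all these levels at once, the agents are said to learn the law \emph{commonly}.

This paper shows that individual learning implies common learning when the signals are driven by a finite irreducible hidden Markov chain and contain some private noise. The noise may be arbitrarily small, the chain arbitrarily persistent, and the competing laws arbitrarily close to the truth. The probability that common belief fails is asymptotically no larger than the probability that some agent misses a slightly higher level of first-order confidence. We also give two examples. In the first the signals are stationary and $1$-dependent but lack the noise. In the second they have full support, but the hidden process is only ergodic. In both, the agents learn individually and never commonly.

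The question comes from Cripps, Ely, Mailath and Samuelson. In~\cite{CEMS08} they proved common learning for finite signals that are i.i.d.\ over time. In~\cite{CEMS13} they turned to hidden Markov signals. They gave a counterexample, whose hidden chain is eventually absorbed, and two sufficient conditions. One requires a recurring public signal that reveals the hidden state. The other requires the parameters to be well separated in relative entropy. Their results leave open the case of a general irreducible chain, even with signals of full support, and to our knowledge it has remained open. Theorem~\ref{th:main} settles the full support case positively, and Example~\ref{ex:news} shows that irreducibility alone is not enough. For i.i.d.\ signals, Frick, Iijima and Ishii~\cite{FII} showed that common and individual learning occur at the same exponential rate, using the fact that relative entropy decreases along higher-order expectations. Our bound carries this comparison over to dependent signals. Other work studies the effects of communication~\cite{SS} and of network structure~\cite{RTZ}.

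One step of the method has a parallel in the literature on merging of opinions~\cite{BD}, and specifically in Al-Najjar and Shmaya~\cite{AS}. To show that a single agent learns the ergodic decomposition, they compare a forecaster who missed part of the past with one who saw all of it. The discrepancy between the two fades as the missed part recedes, so it is negligible on average over dates. We make a similar comparison in Lemma~\ref{le:gap}. Higher-order beliefs involve conditioning on rare events, however, and an almost sure statement says nothing about those. We therefore make the comparison under an arbitrary change of measure, and replace the ergodic theorem used in~\cite{AS} by an estimate in relative entropy.\footnote{Relative entropy was connected with merging by Lehrer and Smorodinsky~\cite{LS}.} The result is that an agent who misses occasional stretches of data loses a fixed fraction of the evidence for any rare event. This prevents doubt from spreading between agents.

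A third related literature concerns hypercontractivity. For i.i.d.\ pairs, inequalities like our Theorem~\ref{th:rare} go back to Ahlswede and G\'acs~\cite{AG}, and we claim no novelty in that case. Lemma~\ref{le:gap} is an entropy factorization of the kind known for spin systems~\cite{Cesi,CMT}, and its telescoping step is related to Marton's coupling~\cite{Marton}. The differential inequality in Lemma~\ref{le:erase} follows the method of Gross~\cite{Gross}. We prove the versions that we need.

\section{Formal model}

\subsection{Preliminaries}
There are $n\ge2$ agents. Agent $i$ has a finite set $A_i$ of signals, and $A=\prod_iA_i$. A parameter is drawn from a standard probability space $(\Theta,\lambda)$. Given the parameter $\theta$, the signal profiles $\zeta_k=(\zeta_k^1,\dots,\zeta_k^n)$, $k=1,2,\dots$, have law $\mu_\theta$, which depends measurably on $\theta$. Let $\PP$ be the joint law of the parameter and the signals. The leading case is the ergodic decomposition of a stationary prior.

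At date $t$ agent $i$ knows $\calh_i^t=\sigma(\zeta_1^i,\dots,\zeta_t^i)$. Histories of $\PP$-probability zero are discarded. We fix a parameter $\theta$ with $\lambda(\{\theta\})>0$, and also write $\theta$ for the event that it is drawn.

\begin{definition}\label{de:hmm}
The law $\mu_\theta$ is \emph{hidden Markov} if there is an irreducible Markov chain $\xi_1,\xi_2,\dots$ on a finite set, with any initial distribution, such that given the chain the profiles $\zeta_k$ are independent with laws $R(\cdot\,|\,\xi_k)$.

It is \emph{noisy} if every two agents can be labelled $i$ and $j$ so that some signal $\bar a\in A_j$ satisfies
\[
R(\zeta^j=\bar a\mid x,\ \zeta^i=a)>0\qquad\text{whenever}\qquad R(\zeta^i=a\mid x)>0.
\]
\end{definition}

Thus $j$ has a signal that $i$ could never rule out, even if he knew the hidden state. This holds if every $R(\cdot\,|\,x)$ has full support. It also holds if each agent, independently of everything else, occasionally receives a blank in place of his signal.

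\subsection{Learning}
For $0<q<1$, let $B_t^q$ be the event that $\PP(\theta\mid\calh_i^t)\ge q$ for every $i$. We use the description of common belief due to Monderer and Samet~\cite{MS}.

\begin{definition}\label{de:common}
The event $C_t^q$ that $\theta$ is \emph{common $q$-belief} at date $t$ is the union of all events $F=F_1\cap\dots\cap F_n$ such that, for every $i$, we have $F_i\in\calh_i^t$ and
\[
\PP(\theta\mid\calh_i^t)\ge q,\qquad \PP(F\mid\calh_i^t)\ge q\qquad\text{on }F_i.
\]
The parameter $\theta$ is \emph{individually learned} if $\mu_\theta(B_t^q)\to1$ for every $q<1$. It is \emph{commonly learned} if $\mu_\theta(C_t^q)\to1$ for every $q<1$.
\end{definition}

Say that agent $i$ \emph{identifies} $\theta$ if some event in $\calh_i^\infty=\bigvee_t\calh_i^t$ has probability one under $\mu_\theta$ and probability zero under $\mu_{\theta'}$ for $\lambda$-almost every $\theta'\ne\theta$. When the laws are stationary and ergodic, or hidden Markov, the frequencies of blocks of his signals converge almost surely to constants. He then identifies $\theta$ as soon as no other parameter produces the same frequencies.

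If $i$ identifies $\theta$, the martingale convergence theorem gives
\begin{equation}\label{eq:individual}
\PP(\theta\mid\calh_i^t)\longrightarrow\PP(\theta\mid\calh_i^\infty)=1\qquad\mu_\theta\text{-a.s.}
\end{equation}
So a parameter that every agent identifies is individually learned.

\subsection{Motivation for common learning}
Imagine a project that succeeds only if the parameter is $\theta$ and every agent invests, and in which a failed investment is very costly. In equilibrium an agent invests only when he is nearly certain both of $\theta$ and of the others' participation. The histories at which the agents invest then form events $F_i$ as in Definition~\ref{de:common}, with $q$ close to one. So the project can go ahead only where $\theta$ is common $q$-belief.

The obstacle is contagion, as in Rubinstein's electronic mail game~\cite{Rub}. An agent who is sure of $\theta$ may fear that the other is a little less sure, and so on down to a history at which nothing has been learned. Both of our counterexamples use the following form of this argument.

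\begin{lemma}\label{le:contagion}
Let $n=2$ and $c>0$. Suppose there are events $I_L^i\in\calh_i^t$, for $0\le L\le t$ and $i=1,2$, such that
\begin{enumerate}
\item $I_0^i$ contains every history;
\item $\mu_\theta(I^j_{L+1}\mid\calh_i^t)\ge c$ on $I_L^i$, for $L<t$ and $j\ne i$;
\item $\PP(\theta\mid\calh_i^t)\le1-c$ on $I_t^i$.
\end{enumerate}
Then $C_t^q$ is empty for $q>1-c/2$.
\end{lemma}

\begin{proof}
Let $F_1,F_2$ be as in Definition~\ref{de:common}. On $F_i$ we have
\[
\mu_\theta(F_j\mid\calh_i^t)\ge\PP(\theta\cap F\mid\calh_i^t)\ge2q-1>1-c.
\]
So by (2), if $F_j$ is disjoint from $I^j_{L+1}$ then $F_i$ is disjoint from $I_L^i$. By (3) each $F_i$ is disjoint from $I_t^i$. Downward induction and (1) show that each $F_i$ is empty.
\end{proof}

\section{Main Theorem}

For $0<p<1$ write $\ep_t(p)=1-\mu_\theta(B_t^p)$. This is the probability that some agent is not yet $p$-confident of the truth.

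\begin{theorem}\label{th:main}
If $\mu_\theta$ is a noisy hidden Markov law and every agent identifies $\theta$, then $\theta$ is commonly learned. Moreover, there is $\gamma>0$ with the following property. For all $0<q<p<1$ there is $K$ such that, for all large $t$,
\begin{equation}\label{eq:main}
\ep_t(q)\ \le\ 1-\mu_\theta(C_t^q)\ \le\ \ep_t(p)+K\ep_t(p)^{1+\gamma}.
\end{equation}
\end{theorem}

Apart from identification, nothing is assumed about the other parameters. There may be infinitely many of them, and their laws need not be hidden Markov.

\begin{example}
A market is either strong or weak. It keeps its state from one day to the next with unknown probability $r\in(0,1)$, and the prior on $r$ has countably many values. Each agent sees the state with an independent error of known probability $e\in(0,1/2)$. No signal is public, and the possible values of $r$ may be dense in $(0,1)$. The long-run frequency with which two consecutive signals of an agent agree is $\frac12+\frac12(2r-1)(1-2e)^2$, so he identifies $r$. By the theorem, $r$ is commonly learned.
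\end{example}

The next example shows that the noise assumption cannot be removed, however quickly the process forgets its past. It is a stationary relative of the counterexample in~\cite{CEMS13}.

\begin{example}\label{ex:news}
On each day a piece of news appears with probability $1/2$. Each of two agents hears it on that day, on the next day, or on both.

Formally, let $U_k=(e_k,J_k^1,J_k^2)$, $k\ge0$, be i.i.d.\ and uniform over the $18$ triples in which $e_k\in\{0,1\}$ and $J_k^1,J_k^2$ are nonempty subsets of $\{0,1\}$. Agent $i$ \emph{hears something} on day $k$ if $e_k=1$ and $0\in J_k^i$, or if $e_{k-1}=1$ and $1\in J_{k-1}^i$. If he hears nothing his signal is $0$. Otherwise it is $+$ with probability $\theta$ and $-$ with probability $1-\theta$, independently across agents and days. The prior is uniform on $\{1/3,2/3\}$.

The hidden chain $\xi_k=(U_{k-1},U_k)$ is irreducible and aperiodic. The signals are stationary and $1$-dependent, and both agents identify the parameter. We claim that for $q$ close to one, neither parameter is common $q$-belief at any history.

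Let $I_L^i$ be the event that the first $L$ signals of $i$ are $0$. Condition (1) of Lemma~\ref{le:contagion} is clear, and on $I_t^i$ the posterior is $1/2$. For (2), fix a history $h\in I_L^i$ and values of $U_0,\dots,U_{t+1}$ consistent with it. Necessarily $e_1=\dots=e_{L-1}=0$. Let $J$ be the set of $s\in\{0,1\}$ such that $i$ hears something on day $L+1+s$. Modify the values as follows. Set $e_0=e_L=0$. If $J$ is empty, set $e_{L+1}=0$. Otherwise set $e_{L+1}=1$, $J^i_{L+1}=J$ and $J^j_{L+1}=\{1\}$.

The days from day $1$ onward on which $i$ hears something are unchanged, and so is the likelihood of $h$. Agent $j$ now hears nothing on days $1,\dots,L+1$. The modification changes at most three of the $U_k$, so it is at most $18^3$-to-one. Hence (2) holds with $c=18^{-3}$, which proves the claim.

If each signal is independently replaced by a uniform draw with any probability in $(0,1)$, Theorem~\ref{th:main} applies and common learning is restored.
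\end{example}

\section{Proof of Theorem~\ref{th:main}}

We derive the theorem from a statement about a single law, in which parameters play no role. It says that a rare event observed by one agent cannot largely coincide with a rare event observed by another.

\begin{theorem}\label{th:rare}
Let $\mu$ be a noisy hidden Markov law. There are $M\ge1$ and $\gamma\in(0,1]$ such that for every $t$, all $i\ne j$, and all $E\in\calh_i^t$ and $F\in\calh_j^t$,
\begin{equation}\label{eq:rare}
\mu(E\cap F)\le M\max\{\mu(E),\mu(F)\}^{1+\gamma}.
\end{equation}
\end{theorem}

It is essential that $M$ and $\gamma$ do not depend on $t$. We prove Theorem~\ref{th:rare} using two lemmas.

Let $V=(V_1,\dots,V_t)$ be finite-valued random variables with law $\mu$. For a set $b$ of dates, $V_b$ is the restriction of $V$ to $b$, and $b^c$ is the complement of $b$ in $\{1,\dots,t\}$. For $\nu\ll\mu$ let $D(\nu\|\mu)=\EE_\nu\log(d\nu/d\mu)$, and let
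\[
L_b(\nu)=D(\nu\|\mu)-D(\nu_{b^c}\|\mu_{b^c}),
\]
where the subscripts denote marginals. This is the evidence for $\nu$ against $\mu$ that is lost by missing the dates in $b$.

Call $\mu$ \emph{$(\ell,\pi,\Delta)$-regular} if there is a family $\cali$ of sets of dates such that:
\begin{itemize}
\item[(R1)] each $b\in\cali$ has at most $\ell$ elements, and each date belongs to at most $\ell$ members of $\cali$;
\item[(R2)] for $b\in\cali$, every positive conditional probability $\mu(V_b=v_b\mid V_{b^c}=v_{b^c})$ is at least $\pi$;
\item[(R3)] $D(\nu\|\mu)\le\sum_{b\in\cali}L_b(\nu)+\Delta$ for every $\nu\ll\mu$.
\end{itemize}

\begin{lemma}\label{le:gap}
Let $V_1,V_2,\dots$ be an irreducible Markov chain on a finite set, with any initial distribution. There are $\ell\ge1$, $\pi>0$ and $\Delta\ge0$ such that the law of $(V_1,\dots,V_t)$ is $(\ell,\pi,\Delta)$-regular for every $t$.
\end{lemma}

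\begin{proof}
Let $\rho$ be the transition matrix. We use two facts.
\begin{itemize}
\item[(a)] There is $\kappa>0$ such that every positive initial probability, and every positive entry of every power of $\rho$, is at least $\kappa$.
\item[(b)] There are $\tau_r\ge0$ with $T=\sum_{r\ge0}\tau_r<\infty$ such that $\|\alpha\rho^r\|_1\le\tau_r\|\alpha\|_1$ whenever $\alpha$ is the difference of two distributions carried by the possible successors of one state.
\end{itemize}
Both follow from the convergence theorem for finite chains. For (a), an entry of $\rho^r$ vanishes outside one residue class of $r$ modulo the period, and has a positive limit along that class. For (b), the successors of a state lie in one cyclic class, and the rows of $\rho^r$ indexed by one class approach each other geometrically fast.

Choose an integer $\ell\ge\max\{1,2T^2/\kappa\}$. Let $\cali$ consist of the intervals $b_s=\{s+1,\dots,s+\ell\}$ for $1\le s\le t-\ell-1$. Then (R1) is clear, and (R2) holds with $\pi=\kappa^{\ell+1}$.

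Fix $\nu\ll\mu$. Put $d_1=D(\nu_{\{1\}}\|\mu_{\{1\}})$ and, for $k\ge2$,
\[
d_k=\EE_\nu D\bigl(\nu(V_k\in\cdot\mid V_1,\dots,V_{k-1})\,\big\|\,\rho(V_{k-1},\cdot)\bigr).
\]
The chain rule gives $D(\nu\|\mu)=\sum_kd_k$, and $0\le d_k\le\log(1/\kappa)$.

Now consider a forecaster who misses $b_s$, and let $m=s+\ell+1$. Apply the chain rule to $D(\nu_{b_s^c}\|\mu_{b_s^c})$. A date $k\le s$ contributes $d_k$. A date $k>m$ contributes at most $d_k$: his forecast under $\mu$ is still $\rho(V_{k-1},\cdot)$, his forecast under $\nu$ is a conditional expectation of the fully informed one, and relative entropy is convex. Date $m$ contributes
\[
e_s=\EE_\nu D\bigl(\nu(V_m\in\cdot\mid V_1,\dots,V_s)\,\big\|\,\rho^{\ell+1}(V_s,\cdot)\bigr).
\]
Therefore
\begin{equation}\label{eq:loss}
L_{b_s}(\nu)\ge\sum_{k=s+1}^md_k-e_s.
\end{equation}

To bound $e_s$, put $\alpha_k=\nu(V_k\in\cdot\mid V_1,\dots,V_{k-1})-\rho(V_{k-1},\cdot)$. Telescoping the quantities $\EE_\nu[\rho^{m-k}(V_k,\cdot)\mid V_1,\dots,V_s]$ over $s\le k\le m$ gives
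\[
\nu(V_m\in\cdot\mid V_1,\dots,V_s)-\rho^{\ell+1}(V_s,\cdot)
=\sum_{k=s+1}^m\EE_\nu\bigl[\alpha_k\rho^{m-k}\mid V_1,\dots,V_s\bigr].
\]
Since $\nu\ll\mu$, fact (b) applies to $\alpha_k$. By Cauchy--Schwarz, the squared $\ell^1$-norm of the right side is at most
\[
T\sum_{k=s+1}^m\tau_{m-k}\,\EE_\nu\bigl[\|\alpha_k\|_1^2\mid V_1,\dots,V_s\bigr].
\]
Pinsker's inequality gives $\EE_\nu\|\alpha_k\|_1^2\le2d_k$. Also, if $P\ll Q$ and the positive masses of $Q$ are at least $\kappa$, then $D(P\|Q)\le\sum_x(P(x)-Q(x))^2/Q(x)\le\|P-Q\|_1^2/\kappa$. Hence
\[
e_s\le\frac{2T}{\kappa}\sum_{k=s+1}^m\tau_{m-k}d_k .
\]

It remains to sum over the position of the gap. For fixed $k$, different values of $s$ give different values of $m-k$. So $\sum_se_s\le(2T^2/\kappa)D(\nu\|\mu)\le\ell D(\nu\|\mu)$. Every $k$ with $\ell+2\le k\le t-\ell$ appears in the sum in~\eqref{eq:loss} for exactly $\ell+1$ values of $s$, and there are at most $2\ell+1$ other dates. Thus
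\[
\sum_sL_{b_s}(\nu)\ge(\ell+1)\bigl[D(\nu\|\mu)-(2\ell+1)\log(1/\kappa)\bigr]-\ell D(\nu\|\mu).
\]
This is (R3) with $\Delta=(\ell+1)(2\ell+1)\log(1/\kappa)$.
\end{proof}

The second lemma shows that random gaps in the data blur every rare event.

\begin{lemma}\label{le:erase}
Let the law $\mu$ of $V$ be $(\ell,\pi,\Delta)$-regular, and let $0<\delta\le1/2$. Let $S\subseteq\{1,\dots,t\}$ be independent of $V$ and omit each date independently with probability $\delta$. There is $\beta\in(0,1)$, depending only on $\ell$, $\pi$ and $\delta$, such that every $[0,1]$-valued function $f$ of $V$ with mean $a$ satisfies
\[
\EE\bigl[\EE(f\mid S,V_S)^2\bigr]\le e^{\beta\Delta}a^{1+\beta}.
\]
\end{lemma}

\begin{proof}
Assume $a>0$. For a fixed set $S$ let $f_S=\EE(f\mid V_S)$ and $\Phi(S)=\EE f_S^2$. The function $\Phi$ is increasing in $S$, and $a^2\le\Phi(S)\le a$.

\emph{Step 1: a fixed set $S$.} Write $\Ent(G)=\EE[G\log G]-\EE G\log\EE G$. On a finite probability space whose masses are at least $\pi$, every nonzero $g\ge0$ satisfies
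\begin{equation}\label{eq:local}
\Ent(g^2)\le\frac{\Var(g^2)}{\EE g^2}\le\frac{4\max g^2}{\EE g^2}\Var(g)\le\frac4\pi\Var(g).
\end{equation}
The first inequality follows from $\log x\le x-1$. The second holds because squaring is $(2\max g)$-Lipschitz on the range of $g$.

Let $d\nu=f_S^2\,d\mu/\Phi(S)$. For $b\in\cali$, apply~\eqref{eq:local} conditionally on $V_{b^c}$, using (R2):
\[
\Phi(S)L_b(\nu)=\EE\Ent(f_S^2\mid V_{b^c})\le\frac4\pi\EE\Var(f_S\mid V_{b^c})\le\frac4\pi\EE(f_S-f_{S\setminus b})^2 .
\]
The last inequality holds because $f_{S\setminus b}$ is a function of $V_{b^c}$, and the last expectation equals $\Phi(S)-\Phi(S\setminus b)$. By Jensen's inequality,
\[
-\tfrac12D(\nu\|\mu)=\EE_\nu\log\frac{\sqrt{\Phi(S)}}{f_S}\le\log\frac{a}{\sqrt{\Phi(S)}}.
\]
Combining these bounds with (R3) gives
\begin{equation}\label{eq:nash}
\Phi(S)\Bigl[\log\frac{\Phi(S)}{a^2}-\Delta\Bigr]\le\frac4\pi\sum_{b\in\cali}\bigl[\Phi(S)-\Phi(S\setminus b)\bigr].
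\end{equation}

\emph{Step 2: a random set $S$.} For $\sigma\in[\delta/2,\delta]$, let $\EE_\sigma$ denote expectation when $S$ omits each date independently with probability $\sigma$. Put $u(\sigma)=\EE_\sigma\Phi(S)$ and $\nabla_k(S)=\Phi(S\cup\{k\})-\Phi(S\setminus\{k\})\ge0$. Differentiating the polynomial $u$ gives
\[
-u'(\sigma)=\sum_k\EE_\sigma\nabla_k(S).
\]
For $b=\{k_1,k_2,\dots\}\in\cali$ we have
\[
\Phi(S)-\Phi(S\setminus b)\le\Phi(S\cup b)-\Phi(S\setminus b)=\sum_r\nabla_{k_r}\bigl((S\setminus b)\cup\{k_1,\dots,k_r\}\bigr).
\]
The expectation of the $r$th term is the conditional expectation of $\nabla_{k_r}(S)$ given $S\cap b=\{k_1,\dots,k_r\}$. That event has probability at least $(\delta/2)^\ell$, so the expectation is at most $(2/\delta)^\ell\EE_\sigma\nabla_{k_r}(S)$. By (R1),
\[
\sum_{b\in\cali}\EE_\sigma\bigl[\Phi(S)-\Phi(S\setminus b)\bigr]\le-\ell(2/\delta)^\ell u'(\sigma).
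\]

Take expectations in~\eqref{eq:nash} and use the convexity of $x\log x$. The function $y=\log(u/a^2)-\Delta$ then satisfies $y'\le-cy$, where $c=\pi(\delta/2)^\ell/(4\ell)$. So $e^{c\sigma}y(\sigma)$ is nonincreasing. With $\beta=1-e^{-c\delta/2}$, and since $u\le a$,
\[
y(\delta)\le(1-\beta)\,y(\delta/2)\le(1-\beta)\bigl(\log(1/a)-\Delta\bigr).
\]
This rearranges to $u(\delta)\le e^{\beta\Delta}a^{1+\beta}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:rare}]
There are finitely many pairs of agents and~\eqref{eq:rare} is symmetric, so it suffices to treat one pair, labelled as in Definition~\ref{de:hmm}. Choose $\delta\in(0,1/2]$ no larger than any of the conditional probabilities of $\bar a$ in that definition.

We generate the two agents' signals as follows. First draw $\xi$ and $\zeta^i$. Given these, draw independent $W_k\in A_j$ with laws
\begin{equation}\label{eq:split}
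\frac{R(\zeta^j\in\cdot\mid\xi_k,\zeta_k^i)-\delta\mathbf 1_{\bar a}}{1-\delta}.
\end{equation}
Independently of everything, draw $S$ as in Lemma~\ref{le:erase}. Set $\zeta_k^j=W_k$ for $k\in S$, and $\zeta_k^j=\bar a$ otherwise. This gives the correct joint law.

The process $V_k=(\xi_k,W_k)$ is an irreducible Markov chain on the set of pairs that it can visit, so Lemma~\ref{le:gap} applies to it. Let $f=\mu(E\mid V)$. The set $S$ is independent of $(V,\zeta^i)$, and $F$ is determined by $(S,V_S)$. By Cauchy--Schwarz and Lemma~\ref{le:erase},
\begin{equation}\label{eq:final}
\mu(E\cap F)=\EE\bigl[\EE(f\mid S,V_S)\mathbf 1_F\bigr]\le e^{\beta\Delta/2}\mu(E)^{(1+\beta)/2}\mu(F)^{1/2}.
\end{equation}
This gives~\eqref{eq:rare} with $\gamma=\beta/2$ and $M=e^{\gamma\Delta}$.
\end{proof}

We now return to beliefs. Kajii and Morris~\cite{KM} bound contagion in every information structure when the belief threshold is below $1/n$. Inequality~\eqref{eq:rare} lets us do so at thresholds close to one.

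\begin{lemma}\label{le:closure}
Let $0<q<p<1$, $\eta=(1-q/p)/n$ and $K_0=4n^2\eta^{-3}$. Fix $t$ and write $\ep=\ep_t(p)$. Suppose that $\mu_\theta$ satisfies~\eqref{eq:rare} at date $t$ with $\gamma\in(0,1]$, and that $K_0M\ep^\gamma\le1$. Then
\[
1-\mu_\theta(C_t^q)\le\ep+K_0M\ep^{1+\gamma}.
\]
\end{lemma}

\begin{proof}
Define events in $\calh_i^t$ by $N_i^0=\{\PP(\theta\mid\calh_i^t)<p\}$ and
\[
N_i^{r+1}=N_i^0\cup\bigcup_{j\ne i}G_{ij}^r,\qquad G_{ij}^r=\bigl\{\mu_\theta(N_j^r\mid\calh_i^t)>\eta\bigr\}.
\]
Histories of $\mu_\theta$-probability zero lie in $N_i^0$, so the definition is unambiguous. The events $N_i^r$ increase with $r$. As there are finitely many histories, they eventually equal some $N_i$.

We show by induction that $\mu_\theta(N_i^r)\le2\ep$ for all $i$. This holds for $r=0$. If it holds for $r$, Markov's inequality gives $\mu_\theta(G_{ij}^r)\le2\ep/\eta$. Then~\eqref{eq:rare} gives
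\[
\eta\,\mu_\theta(G_{ij}^r)\le\mu_\theta(G_{ij}^r\cap N_j^r)\le M(2\ep/\eta)^{1+\gamma}\le4M\eta^{-2}\ep^{1+\gamma}.
\]
Hence $\mu_\theta(N_i^{r+1}\setminus N_i^0)\le K_0M\ep^{1+\gamma}/n\le\ep$, which completes the induction. The same estimate shows that $\mu_\theta(\bigcup_iN_i)\le\ep+K_0M\ep^{1+\gamma}$.

Let $F_i$ be the complement of $N_i$ and $F=\bigcap_iF_i$. On $F_i$ we have $\PP(\theta\mid\calh_i^t)\ge p$, and $\mu_\theta(N_j\mid\calh_i^t)\le\eta$ for every $j\ne i$. So $\PP(F\mid\calh_i^t)\ge p(1-n\eta)=q$ on $F_i$. Therefore $F\subseteq C_t^q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
The first inequality in~\eqref{eq:main} holds because $C_t^q\subseteq B_t^q$. By~\eqref{eq:individual}, $\ep_t(p)\to0$. The constants in Theorem~\ref{th:rare} do not depend on $t$, so Lemma~\ref{le:closure} applies for all large $t$. It gives the second inequality with $K=K_0M$, and common learning follows.
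\end{proof}

\section{Ergodicity and mixing}

The single-agent theorem of~\cite{AS} holds for every stationary process. In this section we show that its counterpart for common learning is false, even with signals of full support. Under a finite irreducible chain, an agent explains part of a long unusual stretch of signals as noise, and so expects the others to have seen something less unusual. When the hidden process has long memory he may take the whole stretch at face value, and contagion can proceed.

\begin{theorem}\label{th:renewal}
There is a model with two agents, two parameters and binary signals with the following properties. The hidden process is binary, stationary and ergodic. Given the parameter and the hidden process, the signals are independent across agents and dates and have full support. Both agents identify both parameters. Yet for one parameter and some $q<1$, the event $C_t^q$ is empty for every $t$.
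\end{theorem}

\begin{proof}
Each date is \emph{active} or \emph{quiet}. Under both parameters, the active dates form a stationary renewal process whose gaps are at least $m$ with probability $G(m)=m^{-4}$, for $m\ge1$. This process is ergodic. A gap equals $m$ with probability $g(m)=G(m)-G(m+1)$, and the first active date among $1,2,\dots$ is $m$ with probability proportional to $G(m)$.

Let $\delta=10^{-4}$. On a quiet date an agent's signal is $1$ with probability $\delta$. On an active date it is $1$ with probability $1-\delta$ under $\theta$, and with probability $1/2$ under $\theta'$. The prior is uniform. The frequency of ones identifies the parameter.

Let $Q_L$ be the event that dates $1,\dots,L$ are quiet. Let $\Lambda(a)$ be the likelihood ratio of a signal $a$, active against quiet, under $\theta$. For a nonempty set $J=\{k_1<\dots<k_r\}\subseteq\{1,\dots,L\}$ and $m>L$, put
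\[
w(J,m)=\frac{G(k_1)\,g(k_2-k_1)\cdots g(k_r-k_{r-1})\,g(m-k_r)}{G(m)}.
\]
For a private history $h=(h_1,\dots,h_t)$ define
\[
Z_L(h)=\sum_{\emptyset\ne J\subseteq\{1,\dots,L\}}w(J,L+1)\prod_{k\in J}\Lambda(h_k).
\]
Let $I_L^i$ be the event that $Z_L\le1$ at the history of agent $i$. Since $Z_0=0$, condition (1) of Lemma~\ref{le:contagion} holds. We verify the other two conditions by means of three estimates.

First, $\mu_\theta(Q_L\mid h)\ge1/2$ whenever $Z_L(h)\le1$. Indeed, given $h$ and given that the first active date after $L$ is $m$, the odds against $Q_L$ are $\sum_Jw(J,m)\prod_{k\in J}\Lambda(h_k)$. These odds are at most $Z_L(h)$, because
\[
\frac{g(m-k)}{G(m)}=\Bigl[1-\Bigl(\frac{m-k}{m-k+1}\Bigr)^4\Bigr]\Bigl(\frac{m}{m-k}\Bigr)^4
\]
decreases in $m$.

Second, $\mu_\theta(Q_{L+1}\mid h)\ge(\delta/32)\,\mu_\theta(Q_L\mid h)$ for every $h$ and $L<t$. To see this, compare the event that the first two active dates are $L+1$ and $L+1+m$ with the event that the first active date is $L+1+m$. The ratio of the probability of the second to that of the first is
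\[
\frac{G(L+1+m)}{G(L+1)g(m)}\ge\Bigl(\frac{(L+1)m}{L+1+m}\Bigr)^4\ge\frac1{16}.
\]
The corresponding ratio of likelihoods of $h$ involves only date $L+1$, and is at least $\delta$. Summing over $m$ gives $\mu_\theta(Q_{L+1}\mid h)\ge(\delta/16)\,\mu_\theta(Q_L\setminus Q_{L+1}\mid h)$, which implies the estimate.

Third, $Z_L\le1$ with probability at least $1/2$ when the first $L$ signals are drawn independently from the quiet distribution. We use a fractional moment, as in the study of pinning models~\cite{Ton}. Under the quiet distribution $\EE\sqrt\Lambda=2\sqrt{\delta(1-\delta)}\le1/50$. Also $\sqrt{g(m)}\le\sqrt{G(m)}=m^{-2}$, and
\[
\sum_{k=1}^{m-1}k^{-2}(m-k)^{-2}\le\frac{8}{m^2}\sum_{k\ge1}k^{-2}\le\frac{14}{m^2}.
\]
Iterating the last bound gives $\sum_{|J|=r}\sqrt{w(J,L+1)}\le14^r$. Since the square root is subadditive, $\EE\sqrt{Z_L}\le\sum_{r\ge1}(14/50)^r<1/2$. Markov's inequality gives the estimate.

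Given $Q_{L+1}$ and the history of agent $i$, the first $L+1$ signals of agent $j$ are independent with the quiet distribution. The three estimates therefore give condition (2) with $c=\delta/128$. Finally, if $Z_t(h)\le1$ then the first estimate gives
\[
\mu_\theta(h)\le2\mu_\theta(Q_t\cap h)=2\mu_{\theta'}(Q_t\cap h)\le2\mu_{\theta'}(h).
\]
So the posterior probability of $\theta$ is at most $2/3$, and condition (3) holds.
\end{proof}

\section{Extensions}

We close with two settings to which the same lemmas apply.

\subsection{Relaxing the Markov property}
A stationary process is \emph{$\psi$-mixing} if there are $\psi(m)\to0$ such that
\[
|\mu(E\cap F)-\mu(E)\mu(F)|\le\psi(m)\mu(E)\mu(F)
\]
whenever $E$ depends on dates up to $0$ and $F$ on dates after $m$. Signals drawn independently across dates from the current state of such a process are $\psi$-mixing with the same coefficients.

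\begin{theorem}
Let $\Theta$ be finite, with a prior of full support. Suppose that under each parameter the hidden process is stationary and $\psi$-mixing, on an arbitrary state space, and that $R(a\,|\,x)\ge\delta_0>0$ for all profiles $a$ and states $x$. If each agent's signal process has a different law under each parameter, then every $\theta$ is commonly learned. Moreover $1-\mu_\theta(C_t^q)\le(1+o(1))\ep_t(p)$ for $q<p<1$.
\end{theorem}

\begin{proof}
We first show that $\ep_t(p)$ decays exponentially. Fix a block of an agent's signals and $\eta>0$. Split the starting dates of the block into residue classes modulo a large $r$. Within a class of $N$ dates, the joint law of the indicators of the block is at most $e^{\eta^2N}$ times the product of its marginals, by $\psi$-mixing. Hoeffding's inequality then shows that the frequency of the block deviates from its mean by more than $\eta$ with exponentially small probability.

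Any two parameters are distinguished by the mean frequency of some block. So there are events $G_t\in\calh_i^t$ such that $1-\mu_\theta(G_t)$ and $\max_{\theta'\ne\theta}\mu_{\theta'}(G_t)$ are exponentially small. By Bayes' rule,
\[
\mu_\theta\bigl(\PP(\theta\mid\calh_i^t)<p\bigr)\le1-\mu_\theta(G_t)+\frac{p}{(1-p)\lambda(\{\theta\})}\max_{\theta'\ne\theta}\mu_{\theta'}(G_t).
\]
Thus $\ep_t(p)\le e^{-\alpha t}$ for some $\alpha>0$ and all large $t$.

Now fix two agents. Define $W$ by~\eqref{eq:split} with any $\bar a$ and $\delta=\delta_0/2$, and take $V=W$, with law $\mu$. Given the hidden process, the $W_k$ are independent and take each value with probability at least $\delta$. Choose $m$ with $\psi(m)\le1/2$. Leaving $m$ letters of a word unspecified increases its probability by a factor of at most $\delta^{-m}$. Hence, with $C=2\delta^{-m}$, any two adjacent words $u,v$ satisfy
\[
C^{-1}\le\frac{\mu(uv)}{\mu(u)\mu(v)}\le C.
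\]

Let $\cali$ be a partition of $\{1,\dots,t\}$ into $\lceil t/\ell\rceil$ intervals of length at most $\ell$. Then (R1) holds, and (R2) holds with $\pi=\delta^\ell$. Write $b^-$ and $b^+$ for the dates before and after $b\in\cali$. Missing $b$ changes the forecast of the whole future by a bounded factor:
\[
\frac{\mu(V_b\mid V_{b^c})}{\mu(V_b\mid V_{b^-})}=\frac{\mu(V_{b^+}\mid V_{b^-},V_b)}{\mu(V_{b^+}\mid V_{b^-})}\le C^2 .
\]
Since conditioning reduces entropy,
\[
L_b(\nu)=\EE_\nu\log\frac{\nu(V_b\mid V_{b^c})}{\mu(V_b\mid V_{b^c})}\ge\EE_\nu\log\frac{\nu(V_b\mid V_{b^-})}{\mu(V_b\mid V_{b^-})}-2\log C.
\]
Summing over $b$ gives (R3) with $\Delta=2\lceil t/\ell\rceil\log C$.

Fix $\ell$ so that $\Delta\le\alpha t/2$ for large $t$. As in~\eqref{eq:final}, inequality~\eqref{eq:rare} holds with $M=e^{\gamma\Delta}$ and with $\gamma$ independent of $t$. Then $M\ep_t(p)^\gamma\le e^{-\gamma\alpha t/2}\to0$, and Lemma~\ref{le:closure} completes the proof.
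\end{proof}

\subsection{Public signals}
Definition~\ref{de:hmm} excludes informative signals that all agents see. Suppose now that each profile also contains a public signal $y_k$ from a finite set, which is part of every agent's history.

\begin{theorem}
Suppose that under $\theta$ the finite hidden chain is irreducible and aperiodic, and every public signal has positive probability in every state. Suppose that the private signals are noisy, with the pair $(x,y)$ in place of $x$ in Definition~\ref{de:hmm}. If every agent identifies $\theta$, then $\theta$ is commonly learned, and $1-\mu_\theta(C_t^q)=O(\ep_t(p))$ for $q<p<1$.
\end{theorem}

\begin{proof}
Fix the public history $y=(y_1,\dots,y_t)$. Let $\rho$ be the transition matrix of $\xi$, and choose $m$ so that $\rho^m$ is positive. Let $r(\cdot\,|\,x)\ge r_0>0$ be the law of the public signal, and put $\phi_k(x)=\mu_\theta(y_{k+1},\dots,y_t\mid\xi_k=x)$. Conditioning on the state $m$ steps later, or arguing directly if $t-k\le m$, gives
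\[
\phi_k(x)\le C\phi_k(x')\quad\text{for all }x,x',\qquad C=r_0^{-m}/\min\rho^m .
\]
Given $y$, the hidden process is a Markov chain with transition probabilities
\[
\rho(x,x')\,r(y_k\,|\,x')\,\frac{\phi_k(x')}{\phi_{k-1}(x)}\ \ge\ \frac{r_0}{C}\,\rho(x,x').
\]
These vanish where $\rho$ does, and the initial distribution satisfies the analogous bound. In particular, all products of $m$ consecutive transition matrices have entries bounded below by one positive constant.

It follows that facts (a) and (b) in the proof of Lemma~\ref{le:gap} hold uniformly in $y$ and $t$, with products of consecutive transition matrices in place of powers. They continue to hold after adjoining $W_k$, whose law given $(\xi_k,y_k)$ comes from a finite list. That proof uses only the Markov property and these two facts. So~\eqref{eq:rare} holds for $\mu_\theta(\cdot\mid y)$, with constants independent of $y$ and $t$.

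All agents know $y$, so we may apply Lemma~\ref{le:closure} conditionally on it. Let $\ep(y)=1-\mu_\theta(B_t^p\mid y)$ and $\ep_0=(K_0M)^{-1/\gamma}$. The conditional probability that $C_t^q$ fails is at most $2\ep(y)$ if $\ep(y)\le\ep_0$. Otherwise it is at most $1\le\ep(y)/\ep_0$. Average over $y$ and use~\eqref{eq:individual}.
\end{proof}

We do not characterize the patterns of zero probabilities in $R$ under which common learning holds. The theorems of~\cite{CEMS08,CEMS13} cover some patterns that ours do not, and Example~\ref{ex:news} shows that some restriction is necessary.

\begin{thebibliography}{99}

\bibitem{AG} R. Ahlswede and P. G\'acs. Spreading of sets in product spaces and hypercontraction of the Markov operator. \emph{Annals of Probability} 4, 1976.

\bibitem{AS} N. I. Al-Najjar and E. Shmaya. Learning the ergodic decomposition. arXiv preprint, 2014.

\bibitem{BD} D. Blackwell and L. Dubins. Merging of opinions with increasing information. \emph{Annals of Mathematical Statistics} 33, 1962.

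\bibitem{CMT} P. Caputo, G. Menz and P. Tetali. Approximate tensorization of entropy at high temperature. \emph{Annales de la Facult\'e des Sciences de Toulouse} 24, 2015.

\bibitem{Cesi} F. Cesi. Quasi-factorization of the entropy and logarithmic Sobolev inequalities for Gibbs random fields. \emph{Probability Theory and Related Fields} 120, 2001.

\bibitem{CEMS08} M. W. Cripps, J. C. Ely, G. J. Mailath and L. Samuelson. Common learning. \emph{Econometrica} 76, 2008.

\bibitem{CEMS13} M. W. Cripps, J. C. Ely, G. J. Mailath and L. Samuelson. Common learning with intertemporal dependence. \emph{International Journal of Game Theory} 42, 2013.

\bibitem{FII} M. Frick, R. Iijima and Y. Ishii. Learning efficiency of multiagent information structures. \emph{Journal of Political Economy} 131, 2023.

\bibitem{Gross} L. Gross. Logarithmic Sobolev inequalities. \emph{American Journal of Mathematics} 97, 1975.

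\bibitem{KM} A. Kajii and S. Morris. The robustness of equilibria to incomplete information. \emph{Econometrica} 65, 1997.

\bibitem{LS} E. Lehrer and R. Smorodinsky. Relative entropy in sequential decision problems. \emph{Journal of Mathematical Economics} 33, 2000.

\bibitem{Marton} K. Marton. Bounding $\bar d$-distance by informational divergence: a method to prove measure concentration. \emph{Annals of Probability} 24, 1996.

\bibitem{MS} D. Monderer and D. Samet. Approximating common knowledge with common beliefs. \emph{Games and Economic Behavior} 1, 1989.

\bibitem{RTZ} O. Rospuskova, O. Tamuz and J. Zhang. Local global games and network common learning. arXiv:2607.28821, 2026.

\bibitem{Rub} A. Rubinstein. The electronic mail game: strategic behavior under ``almost common knowledge''. \emph{American Economic Review} 79, 1989.

\bibitem{SS} J. Steiner and C. Stewart. Communication, timing, and common learning. \emph{Journal of Economic Theory} 146, 2011.

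\bibitem{Ton} F. L. Toninelli. Disordered pinning models and copolymers: beyond annealed bounds. \emph{Annals of Applied Probability} 18, 2008.

\end{thebibliography}

\end{document}
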